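\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Determinants of Laplacians on converging hyperbolic manifolds\\ with arbitrarily short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the log determinant of the Laplacian, up to an error $o(\vol)$, along every locally convergent sequence of compact hyperbolic manifolds of dimension $d\ge2$ and volume tending to infinity. Nothing is assumed about short geodesics or the spectral gap. The answer is the sum of a volume term whose coefficient is determined by the limit law, an explicit term for each short geodesic and, for surfaces, the logarithm of a weighted count of spanning trees. This turns an inequality of Gross, Lachman and Nachmias into an identity and extends their theorem to all dimensions.
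\end{abstract}

\section{Introduction}

Fix $d\geq2$, let $\HH$ be hyperbolic $d$-space and put $\rho=(d-1)/2$. A \emph{hyperbolic manifold} is a quotient $M=\Gamma\backslash\HH$ by a torsion-free discrete group of orientation-preserving isometries. If $M$ is compact, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\dots$, then $\zeta_M(s)=\sum_{j\ge1}\lambda_j^{-s}$ has a meromorphic continuation which is regular at $0$, and one defines
\[
\log\det\Delta_M=-\zeta_M'(0).
\]
We write $p^M_t(x,y)$ for the heat kernel of $M$, and $p_t(r)$ for that of $\HH$ at distance $r$. The corresponding quantity per unit volume of $\HH$ is $E_\HH=-\zeta_\HH'(0)$, where $\zeta_\HH(s)=\Gamma(s)^{-1}\int_0^\infty t^{s-1}p_t(0)\,dt$.

Let $\mathcal H$ be the space of rooted hyperbolic $d$-manifolds with the pointed Gromov--Hausdorff topology. Compact manifolds $M_k$ \emph{converge locally} to a probability measure $\mu$ on $\mathcal H$ if the law of $(M_k,x)$, with $x$ uniform in $M_k$, converges weakly to $\mu$. Put
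\[
E_\mu=E_\HH-\int_0^\infty \EE_\mu\big[p^M_t(x,x)-p_t(0)\big]\,\frac{dt}{t}\in[-\infty,\infty).
\]
For a surface $S$, let $L_\eta(S)=\vol(S)^{-1}\sum 1/\ell_\gamma$, summed over the primitive unoriented closed geodesics $\gamma$ of length $\ell_\gamma\le\eta$. Gross, Lachman and Nachmias \cite{GLN26} considered surfaces $S_k$ of volume tending to infinity which converge locally to $\mu$. They proved that $\log\det\Delta_{S_k}/\vol(S_k)\to E_\mu$ if $\lim_{\eta\to0}\limsup_kL_\eta(S_k)=0$. Without this hypothesis they obtained the upper bound $E_\mu$, and showed that it is strict when the limit exists and is finite.

We give an asymptotic formula which needs no such hypothesis and holds in every dimension. Let $\eta_d$ be the smaller of $1/10$ and a third of the Margulis constant, and let $0<\eta\le\eta_d$. Call a primitive unoriented closed geodesic \emph{short} if its length is at most $\eta$. The formula has three parts.

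\paragraph{The geodesic term.} If $\gamma$ has length $\ell$ and holonomy $m\in SO(d-1)$, put
\[
z(\gamma)=2\sum_{n=1}^\infty\frac{e^{-(d-1)n\ell}}{n\det(I-e^{-n\ell}m^n)}>0 .
\]
Thus $e^{-z(\gamma)}$ is the factor contributed by $\gamma$ and its reverse to the Selberg zeta function at $d-1$. For $d=2$, the transformation law of Dedekind's eta function gives
\begin{equation}\label{eq:z2}
z(\gamma)=-2\sum_{n=1}^\infty\log(1-e^{-n\ell})=\frac{\pi^2}{3\ell}-\log\frac{2\pi}{\ell}+O(\ell).
\end{equation}

\paragraph{The tree term.} The short geodesics of a surface $S$ are simple and disjoint, and they cut $S$ into \emph{pieces}. Let $G=G_\eta(S)$ be the dual graph. It has a vertex of mass $a_P=\vol(P)$ for each piece $P$, and an edge of conductance $\ell_\gamma/\pi$ for each short geodesic $\gamma$. For compact $S$ put
\[
\tau_\eta(S)=\sum_{T}\ \prod_{\gamma\in T}\frac{\ell_\gamma}{\pi},
\]
where $T$ runs over the spanning trees of $G$. For $d\ge3$ we let $G$ be a single vertex of mass $\vol(M)$, so that $\tau_\eta(M)=1$.

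\paragraph{The volume term.} Its coefficient is built from two functions on $\mathcal H$, both depending on $\eta$. Call $g\in\Gamma$ \emph{long} if it is loxodromic and the primitive closed geodesic covered by its axis is not short. With $\tilde x$ a lift of $x$, put
\[
q_t(M,x)=\sum_{g\text{ long}}p_t\big(\dist(\tilde x,g\tilde x)\big).
\]
For $d=2$, let $c(P,P')$ be the total conductance between the pieces $P$ and $P'$, loops counted twice, and let $c(P)=\sum_{P'}c(P,P')$. For $0<\eps\le1$ put $\Pi_\eps(P,P')=c(P,P')/(c(P)+\eps a_P)$ if $a_P<\infty$, and $\Pi_\eps(P,P')=0$ otherwise. If $x$ lies in a piece $P$ of finite area, define
\[
h_\eps(S,x)=\frac1{a_P}\Big(\log\big(c(P)+\eps a_P\big)-\sum_{i=1}^\infty\frac{\Pi_\eps^i(P,P)}{i}\Big).
\]
In all other cases, including $d\ge3$, put $h_\eps=0$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $M_k$ be compact hyperbolic $d$-manifolds with $\vol(M_k)\to\infty$ which converge locally to $\mu$. For all but countably many $\eta\in(0,\eta_d]$, the limit
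\[
F_{\mu,\eta}=E_\HH-\lim_{\eps\downarrow0}\Big(\int_0^\infty e^{-\eps t}\,\EE_\mu[q_t]\,\frac{dt}t+\EE_\mu[h_\eps]\Big)
\]
exists and is finite, and
\[
\log\det\Delta_{M_k}=F_{\mu,\eta}\vol(M_k)-\sum_{\gamma\ \mathrm{short}}z(\gamma)+\log\tau_\eta(M_k)+o\big(\vol(M_k)\big).
\]
\end{theorem}

The second and third terms may be arbitrarily large compared with the volume, and the limit manifold may have cusps. For $d\ge3$ the constant is simply $E_\HH-\int_0^\infty\EE_\mu[q_t]\,dt/t$.

The theorem gives the exact size of the defect in \cite{GLN26}. Write $Z_\eta(M)=\vol(M)^{-1}\sum_{\ell_\gamma\le\eta}z(\gamma)$.

\begin{corollary}\label{cor:defect}
For $M_k$ as in Theorem~\ref{thm:main}, the following identities hold in $[-\infty,\infty)$:
\begin{align*}
\limsup_{k\to\infty}\frac{\log\det\Delta_{M_k}}{\vol(M_k)}&=E_\mu-\lim_{\eta\to0}\liminf_{k\to\infty}Z_\eta(M_k),\\
\liminf_{k\to\infty}\frac{\log\det\Delta_{M_k}}{\vol(M_k)}&=E_\mu-\lim_{\eta\to0}\limsup_{k\to\infty}Z_\eta(M_k).
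\end{align*}
For $d=2$ one may replace $Z_\eta$ by $\frac{\pi^2}{3}L_\eta$.
\end{corollary}

The proof also gives an estimate for a single surface which is uniform in the genus. With $T$ again running over the spanning trees of $G_\eta(S)$, put
\[
\Xi_\eta(S)=\frac{\pi^2}{3}\sum_{\gamma\ \mathrm{short}}\frac1{\ell_\gamma}-\max_T\sum_{\gamma\ \mathrm{short},\ \gamma\notin T}\log\frac1{\ell_\gamma}.
\]

\begin{corollary}\label{cor:uniform}
Fix $\eta\in(0,\eta_2]$.
\begin{enumerate}
\item There is a constant $C=C(\eta)$ such that every compact hyperbolic surface $S$ satisfies
\[
\big|\log\det\Delta_S+\Xi_\eta(S)\big|\le C\vol(S).
\]
\item If $S_k$ converges locally to the hyperbolic plane, then
\[
\log\det\Delta_{S_k}=E_\HH\vol(S_k)-\Xi_\eta(S_k)+o\big(\vol(S_k)\big).
\]
\end{enumerate}
\end{corollary}

We now describe the proof. Let $M$ be compact and write $V=\vol(M)$. For a short geodesic $\gamma$, we also write $\gamma$ for an element of $\Gamma$ representing it, and put $N_\gamma=\langle\gamma\rangle\backslash\HH$. Sorting the elements of $\Gamma$ into the identity, the powers of short geodesics and the long elements gives
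\begin{equation}\label{eq:trace}
\Tr e^{-t\Delta_M}=Vp_t(0)+\sum_{\gamma\text{ short}}\theta_\gamma(t)+R(t),\qquad R(t)=\int_Mq_t(M,x)\,dx .
\end{equation}
Here $\theta_\gamma(t)=\int_{N_\gamma}[p_t^{N_\gamma}(x,x)-p_t(0)]\,dx$. These are the orbital integrals of the Selberg trace formula \cite{Gan77}:
\begin{equation}\label{eq:theta}
\theta_\gamma(t)=2\sum_{n=1}^\infty\frac{\ell e^{-\rho n\ell}}{\det(I-e^{-n\ell}m^n)}\cdot\frac{e^{-\rho^2t-n^2\ell^2/4t}}{\sqrt{4\pi t}},\qquad\text{so that}\quad\int_0^\infty\theta_\gamma(t)\frac{dt}t=z(\gamma).
\end{equation}
By \eqref{eq:trace}, $\zeta_M(s)-V\zeta_\HH(s)+1=\Gamma(s)^{-1}\int_0^\infty t^{s-1}\big(\sum_\gamma\theta_\gamma(t)+R(t)-1+e^{-t}\big)dt$. The integral is holomorphic near $s=0$, so
\begin{equation}\label{eq:start}
\log\det\Delta_M=E_\HH V-\sum_{\gamma\text{ short}}z(\gamma)-\int_0^\infty\big(R(t)-1+e^{-t}\big)\frac{dt}t .
\end{equation}

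We analyse the last integral with three lemmas. Throughout, $f\lesssim g$ means $f\le Cg$. Unless stated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $d$ and $\eta$. The first lemma says that only the small eigenvalues survive in $R(t)$, although the terms of \eqref{eq:trace} are not $O(V)$ individually. Put $\lambda_*=\rho^2/2$, and let $n_*$ be the number of $j\ge0$ with $\lambda_j<\lambda_*$.

\begin{lemma}\label{lem:large}
Every compact $M$ satisfies $n_*\lesssim V$, $R(t)\lesssim Ve^{-c/t}$ for all $t>0$, and
\[
\int_0^\infty\Big|R(t)-\sum_{0\le j<n_*}e^{-t\lambda_j}\Big|\,dt\lesssim V .
\]
\end{lemma}

The second lemma compares the small eigenvalues with those of $G$. A \emph{network} is a finite graph $H$ with vertex masses $a_v>0$ and edge conductances $c_e>0$. Its Laplacian $\LL$ is the operator on $\ell^2(a)$ associated with the form $Q_H(F)=\sum_ec_e(F(e^+)-F(e^-))^2$. If $H$ is connected, with eigenvalues $0=\lambda_0(H)<\lambda_1(H)\le\dots$, put
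\[
T_\eps(H)=\sum_{j\ge1}\log\Big(1+\frac{\eps}{\lambda_j(H)}\Big),\qquad\text{and likewise}\qquad T_\eps(M)=\sum_{1\le j<n_*}\log\Big(1+\frac\eps{\lambda_j}\Big).
\]

\begin{lemma}\label{lem:small}
There is $\eps_0=\eps_0(d,\eta)\in(0,1)$ such that for every compact $M$ and every $0<\eps\le\eps_0$,
\[
\big|T_\eps(M)-T_\eps(G)\big|\lesssim \frac{V}{\sqrt{\log(1/\eps)}} .
\]
\end{lemma}

For surfaces neither $T_\eps(M)$ nor $T_\eps(G)$ need be $O(V)$, so we must compare products of about $V$ eigenvalues, of all sizes, up to a factor $e^{o(V)}$. We do this by finding a scale at which $M$ has few geodesics and taking a Schur complement at that scale. The third lemma lets us pass to the limit.

\begin{lemma}\label{lem:cont}
Let $\mu$ be as in Theorem~\ref{thm:main}. For all but countably many $\eta\in(0,\eta_d]$, each of the functions $q_t$ $(t>0)$ and $h_\eps$ $(0<\eps\le1)$ is bounded on $\mathcal H$ and continuous $\mu$-almost everywhere.
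\end{lemma}

Besides the Margulis and collar lemmas, we rely on two published inequalities. The first follows from \cite[Theorem 3.1]{DM88}:
\begin{equation}\label{eq:DM}
p_t(r)\lesssim t^{-d/2}e^{-\rho^2t/2-r^2/4t}\qquad(t>0,\ r\ge0).
\end{equation}
The second is due to Fiedler \cite{Fie71}. If $A$ and $B$ are positive semidefinite matrices with eigenvalues $\alpha_1\le\alpha_2\le\dots$ and $\beta_1\ge\beta_2\ge\dots$, then
\begin{equation}\label{eq:fiedler}
\det(A+B)\le\prod_j(\alpha_j+\beta_j).
\end{equation}

\subsection{Previous work and remarks}

Naud \cite{Nau23} proved convergence to $E_\HH$ for surfaces under assumptions on the spectral gap and on the number of closed geodesics, and applied this to random surfaces. The closest result to ours is \cite{GLN26}, which removed the spectral gap and allowed general limits. From it we take the problem, the constant $E_\mu$ and the plan of estimating a heat trace integral. Corollary~\ref{cor:defect} contains both parts of its main theorem. Weil--Petersson averages are studied in \cite{HW25,WLQ26}, and weighted Laplacians on uniformly discrete sequences in \cite{JSS26}. Analytic torsion along locally convergent sequences is treated in \cite{ABB17} under uniform discreteness and strong acyclicity.

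In a fixed genus, the behaviour of the determinant under pinching was found by Wolpert \cite{Wol87} and Hejhal \cite{Hej90}, and Burger \cite{Bur90} related the small eigenvalues to the dual graph. Together these give the first part of Corollary~\ref{cor:uniform} with an error depending on the genus in an unspecified way. Our error is linear in the genus. This order is optimal, by the second part and since $E_\HH>0$ for $d=2$.

Several of our tools come from this fixed-topology theory. Comparison with the spectrum of the collars appears in \cite{Wol87}. The heat traces of short geodesics are subtracted in \cite{JL97} and, for $3$-manifolds, in \cite{DJ98}. Wentworth \cite{Wen22} used Schur complements and determinants of the weighted dual graph for degenerating surfaces with boundary. Discretization by nets is a standard method \cite{Kan86}. Our eigenvalue bound for $d\geq3$ is a variant of the results of \cite{Ham18,GLN24}. The function $h_\eps$ is a version with killing of Lyons's formula for tree entropy \cite{Lyo05}.

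\begin{remark}
The tree term is not determined by the limit law and the lengths of the short geodesics. Glue $2g-2$ pairs of pants along a connected cubic graph, with all cuffs of length $\ell$, and let $g\to\infty$ and $\ell\to0$. The local limit is the thrice-punctured sphere whatever the graph, while $\tau_\eta$ is $(\ell/\pi)^{2g-3}$ times the number of spanning trees. This number is $1$ for a tree with a loop at each leaf, and is exponential in $g$ for a prism. So the two normalized log determinants stay a positive distance apart.
\end{remark}

\begin{remark}
The geodesic term cannot be dropped for $d=3$. Take finite covers of a cusped manifold which converge locally to $\HH$, and Dehn fill each of them. As the filling slopes of a fixed cover go to infinity, the fillings converge locally to that cover, and \eqref{eq:parabolic} below forces $Z_\eta\to\infty$ for every $\eta$. Long enough slopes therefore give a sequence which converges locally to $\HH$ and whose normalized log determinant tends to $-\infty$. We do not know whether the defect in Corollary~\ref{cor:defect} can be nonzero for $d\ge4$.
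\end{remark}

\section{Thin parts, heat kernels and networks}

Call a point \emph{thick} if its injectivity radius is at least $\eta/2$. We use the Margulis lemma in the following form \cite[Chapter D]{BP92}. For $\delta\le 2\eta_d$, consider the set of points of $\HH$ moved less than $\delta$ by some nontrivial element of $\Gamma$. The stabilizer of a component of this set either contains no loxodromic element, or is generated by one of translation length less than $\delta$. The component consists of the points moved less than $\delta$ by a nontrivial element of its stabilizer.

Let $M$ be compact and $\gamma$ short. Let $U_\gamma$ and $U_\gamma^+$ be the subsets of $N_\gamma$ where the injectivity radius is less than $\eta/2$ and less than $\eta$, respectively. The sets $U_\gamma^+$ embed disjointly in $M$, and $U=\bigcup_\gamma U_\gamma$ is the set of points of $M$ which are not thick.

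On $N_\gamma$ we use Fermi coordinates $(r,\xi)$, where $r$ is the distance to the core and $\xi$ is a unit normal vector to the core. The volume element is $J(r)\,dr\,d\xi$ with $J(r)=\cosh r\sinh^{d-2}r$, and
\begin{equation}\label{eq:displacement}
\sinh^2\frac{\dist(\tilde x,\gamma^n\tilde x)}2=\cosh^2r\,\sinh^2\frac{n\ell}2+\sinh^2r\,\frac{|m^n\xi-\xi|^2}4 .
\end{equation}
Hence $U_\gamma=\{r<r_0(\xi)\}$ for a continuous function $r_0$, which vanishes if $\ell=\eta$ and is positive otherwise. Moreover $U_\gamma^+\supseteq\{r<r_0(\xi)+\eta/2\}$. For $d\ge3$ the unit normal bundle is connected. So each $\partial U_\gamma$ is connected, and therefore so is $M\setminus U$.

A Busemann function at an endpoint of the axis changes by a constant under $\gamma$. Its gradient descends to a unit vector field on $N_\gamma$ with divergence $2\rho$, and integration by parts gives
\begin{equation}\label{eq:gap}
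\|\nabla f\|^2\ge\rho^2\|f\|^2\qquad\text{for } f\in H^1_0(N_\gamma),\text{ and hence for }f\in H_0^1(U).
\end{equation}

We will also use the first-exit decomposition. If $\sigma$ is the time at which Brownian motion $B$ leaves an open set $\Omega\subset N$, then the Dirichlet heat kernel $p^\Omega$ satisfies
\begin{equation}\label{eq:exit}
p^N_t(x,x)-p_t^\Omega(x,x)=\EE_x\big[p^N_{t-\sigma}(B_\sigma,x);\ \sigma<t\big]\qquad(x\in\Omega).
\end{equation}

\begin{lemma}\label{lem:heat}
Let $N$ be a hyperbolic manifold and $x\in N$. If $y\in N$ is thick, then
\begin{enumerate}
\item[(a)] $p_1^N(x,x)\lesssim1$ if $\dist(x,y)\le1$;
\item[(b)] $p_t^N(x,y)\lesssim1$ if $\dist(x,y)\ge1$ and $t\le1$;
\item[(c)] $p_t^N(y,y)-p_t(0)\lesssim1$ if $t\le1$.
\end{enumerate}
Moreover, the long elements with $\dist(\tilde x,g\tilde x)\ge r$ contribute $O(t^{-d/2}e^{Ct-r^2/8t})$ to $q_t(N,x)$. In particular $q_t$ is bounded on $\mathcal H$ for each $t$, and $q_t\lesssim e^{-c/t}$ for $t\le1$.
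\end{lemma}

\begin{proof}
Call a family of numbers $r_i\ge0$ \emph{sparse} if, for every $r\geq0$, at most $Ce^{Cr}$ of them are at most $r$. For such a family, \eqref{eq:DM} gives
\begin{equation}\label{eq:sparse}
\sum_{r_i\ge r}p_t(r_i)\lesssim t^{-d/2}e^{-r^2/8t}\sum_{n\ge0}e^{Cn-n^2/8t}\lesssim t^{-d/2}e^{C't-r^2/8t}.
\end{equation}
The balls of radius $\eta/2$ about the lifts of $y$ are disjoint. By comparing volumes, the family $\dist(\tilde x,g\tilde y)$, $g\in\Gamma$, is sparse for every $x$. So is the family $\dist(\tilde x,g\tilde x)$ when $\dist(x,y)\le1$. Now (a), (b) and (c) follow from \eqref{eq:sparse} with $r=0$, $1$ and $\eta$.

Suppose that a long element $g$ moves $\tilde x$ by at most $r$. The segment $[\tilde x,g\tilde x]$ contains a lift $\tilde y$ of a thick point, since otherwise $g$ would stabilize a component of the thin set and would not be long. Every element which moves $\tilde x$ by at most $r$ moves $\tilde y$ by at most $3r$. Thus the displacements of $\tilde x$ by long elements form a sparse family. They all exceed $\eta$, and \eqref{eq:sparse} gives the remaining claims.
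\end{proof}

\begin{lemma}\label{lem:cylinder}
For a short geodesic $\gamma$, with $N=N_\gamma$, the nonnegative function
\[
Y_\gamma(t)=\int_{N\setminus U_\gamma}\big[p_t^N(x,x)-p_t(0)\big]dx+\int_{U_\gamma}\big[p^N_t(x,x)-p_t^{U_\gamma}(x,x)\big]dx
\]
satisfies $\int_1^\infty Y_\gamma(t)\,dt\lesssim\vol(U_\gamma^+)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap} and Lemma~\ref{lem:heat}(a), if $x$ and $x'$ are within distance $1$ of $N\setminus U_\gamma$, then
\begin{equation}\label{eq:decay}
p_t^N(x,x')\le e^{-\rho^2(t-1)}\sqrt{p_1^N(x,x)\,p_1^N(x',x')}\lesssim e^{-\rho^2t}\qquad(t\ge1).
\end{equation}
Let $\mathcal G(x,y)=\int_0^\infty p_t^N(x,y)\,dt$, and let $y\notin U_\gamma$. By \eqref{eq:decay} and Lemma~\ref{lem:heat}(b), $\mathcal G(x,y)\lesssim1$ when $\dist(x,y)=1$. The strong Markov property at the hitting time of $B(y,1)$ extends this bound to $\dist(x,y)\ge1$.

Consider the second integral in $Y_\gamma$. If $\dist(x,\partial U_\gamma)\ge1$, then by \eqref{eq:exit} the integral of its integrand over all $t>0$ is $\EE_x[\mathcal G(B_\sigma,x)]\lesssim1$. For the other points $x\in U_\gamma$, the integral over $t\ge1$ is bounded by \eqref{eq:decay}. So this part contributes $O(\vol(U_\gamma))$.

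For the first integral, put
\[
u(x)=\int_0^\infty\big[p^N_t(x,x)-p_t(0)\big]dt=\sum_{n\ne0}\mathcal G_\HH\big(\dist(\tilde x,\gamma^n\tilde x)\big).
\]
The Green function $\mathcal G_\HH(s)$ of $\HH$ is a constant multiple of $\int_s^\infty\sinh^{1-d}$, so it is comparable to $\sinh(s/2)^{-2(d-1)}$ for $s\ge\eta$. We have $u(r_0(\xi),\xi)\lesssim1$ by \eqref{eq:decay} and Lemma~\ref{lem:heat}(c). When $r$ increases from $r_0=r_0(\xi)$, each quantity $\sinh(\dist(\tilde x,\gamma^n\tilde x)/2)$ grows by a factor of at least $\cosh r/\cosh r_0\ge e^{r-r_0}/2$, by \eqref{eq:displacement}. Hence $u(r,\xi)\lesssim e^{-2(d-1)(r-r_0)}$ for $r\ge r_0$. In the same range $J(r)\lesssim e^{(d-1)(r-r_0)}J(r_0+\eta/4)$. Therefore
\[
\int_{N\setminus U_\gamma}u\lesssim\int J\big(r_0(\xi)+\eta/4\big)\,d\xi\lesssim\int\!\!\int_{r_0(\xi)+\eta/4}^{r_0(\xi)+\eta/2}J(r)\,dr\,d\xi\le\vol(U_\gamma^+).\qedhere
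\]
\end{proof}

We turn to networks. The first fact is well known.

\begin{lemma}\label{lem:path}
In a network with $n$ vertices, unit masses and unit conductances, not necessarily connected, the $j$-th smallest nonzero eigenvalue is at least $j^2/(2n^2)$.
\end{lemma}

\begin{proof}
Suppose first that the network is connected. A walk around a spanning tree maps a path with $2n-1$ vertices onto the vertex set and uses each edge at most twice. Pulling functions back to the path does not decrease their norm, and at most doubles their energy. By min--max, $2\lambda_j\ge4\sin^2\frac{\pi j}{2(2n-1)}\ge j^2/n^2$. So at most $n\sqrt{2x}$ eigenvalues lie in $(0,x]$. This bound is additive over components.
\end{proof}

\emph{Contracting} a set of edges means identifying their endpoints and adding the masses. This restricts $Q_H$ to a subspace. By min--max, $T_\eps$ does not increase under contraction, nor when conductances are increased. The next lemma bounds the loss.

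\begin{lemma}\label{lem:contract}
Divide the edges of a connected network $H$ into strong and weak ones, and write $\LL=\LL_s+\LL_w$ accordingly. Let $\overline H$ be obtained by contracting the strong edges. Let $\alpha_1\le\dots\le\alpha_p$ be the nonzero eigenvalues of $\LL_s$, and let $\beta_1\ge\beta_2\ge\dots$ be the eigenvalues of $\LL_w$. Then
\[
T_\eps(H)-T_\eps(\overline H)\le\sum_{j=1}^p\log\Big(1+\frac{\beta_j+\eps}{\alpha_j}\Big).
\]
\end{lemma}

\begin{proof}
Work on the orthogonal complement of the constants, and split it into $\ker\LL_s$ and the range of $\LL_s$. In block form,
\[
\LL_s=\begin{pmatrix}0&0\\0&D\end{pmatrix},\qquad\LL_w=\begin{pmatrix}B_0&B^*\\B&B_1\end{pmatrix},
\]
where $B_0>0$ is the Laplacian of $\overline H$ on the complement of the constants. Since $\LL_w\ge0$, we have $B_1-BB_0^{-1}B^*\ge0$. Hence
\[
\det\LL=\det B_0\,\det(D+B_1-BB_0^{-1}B^*)\ge\det B_0\,\det D .
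\]
Fischer's inequality gives $\det(\LL+\eps)\le\det(B_0+\eps)\det(D+B_1+\eps)$. Thus $T_\eps(H)-T_\eps(\overline H)$ is at most $\log\det(D+B_1+\eps)-\log\det D$. The $j$-th largest eigenvalue of the compression $B_1$ is at most $\beta_j$, so \eqref{eq:fiedler} completes the proof.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $\nu_0\le\nu_1\le\dots$ be the Dirichlet eigenvalues of $U$, with $\nu_j=\infty$ if $U$ is empty. By min--max and \eqref{eq:gap}, $\nu_j\ge\max(\lambda_j,\rho^2)$. So all terms are nonnegative in
\[
\Theta(t)=\sum_{j\ge0}\big(e^{-t\lambda_j}-e^{-t\nu_j}\big)=\int_M\big[p^M_t(x,x)-p_t^U(x,x)\big]dx,
\]
where $p^U_t$ vanishes outside $U$. At $t=1$ the integrand is bounded. This follows from Lemma~\ref{lem:heat}(a) if $x$ is within distance $1$ of $M\setminus U$, and from \eqref{eq:exit} and Lemma~\ref{lem:heat}(b) otherwise. Thus $\Theta(1)\lesssim V$. Since $\Theta(1)\ge n_*(e^{-\lambda_*}-e^{-\rho^2})$, we get $n_*\lesssim V$.

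For $t\ge1$ and $\lambda_*\le a\le b$ we have $e^{-ta}-e^{-tb}\le te^{-\lambda_*(t-1)}(e^{-a}-e^{-b})$. Applying this to the terms with $j\ge n_*$ gives
\begin{equation}\label{eq:Theta}
\Big|\Theta(t)-\sum_{j<n_*}e^{-t\lambda_j}\Big|\le n_*e^{-\rho^2t}+te^{-\lambda_*(t-1)}\Theta(1)\lesssim Vte^{-\lambda_*t}\qquad(t\ge1).
\end{equation}
On the other hand, \eqref{eq:trace} gives
\[
\Theta(t)-R(t)=\vol(M\setminus U)\,p_t(0)+\sum_{\gamma\text{ short}}Y_\gamma(t)\ge0 .
\]
By \eqref{eq:DM}, Lemma~\ref{lem:cylinder} and the disjointness of the sets $U^+_\gamma$, the integral of the right-hand side over $t\ge1$ is $O(V)$. Together with \eqref{eq:Theta}, this proves the integral bound over $t\ge1$, and also $R(t)\le\Theta(t)\lesssim V$ for $t\geq 1$. For $t\le1$ we have $R(t)\lesssim Ve^{-c/t}$ by Lemma~\ref{lem:heat}, and the sum of exponentials is at most $n_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
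Write $Q(f)=\int_M|\nabla f|^2$ and $r=\eta/10$. We will choose a closed set $K$ of thick points. Given $K$, let $X$ be a maximal $r$-separated subset of it, so that $n=|X|\lesssim V$. Join two points of $X$ by a \emph{net edge} if they are within distance $2r$. Let $\bar f(v)$ be the mean of $f$ on $B(v,r)$, and let $K^s$ be the $s$-neighbourhood of $K$. The balls $B(v,3r)$ are embedded and have bounded overlap, so the Poincar\'e inequality gives
\begin{equation}\label{eq:net}
\sum_{uv\text{ net edge}}\big(\bar f(u)-\bar f(v)\big)^2+\sum_{v\in X}\int_{B(v,3r)}|f-\bar f(v)|^2\lesssim\int_{K^{3r}}|\nabla f|^2 .
\end{equation}
We will repeatedly use the identity $\int_0^\infty\log(1+a^2/x^2)\,dx=\pi a$ for $a>0$.

\paragraph{The case $d\ge3$.} Take $K=M\setminus U$. It is connected, and hence so is the net graph. The function $f\cdot\min(1,\dist(\cdot,K)/r)$ lies in $H^1_0(U)$. Applying \eqref{eq:gap} to it, and then \eqref{eq:net}, we obtain
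\[
\|f\|^2\lesssim Q(f)+\int_{K^r}f^2\lesssim Q(f)+\sum_{v\in X}\bar f(v)^2 .
\]
Let $1\le j<n_*$. Choose $f\ne0$ in the span of the first $j+1$ eigenfunctions of $M$ such that $\bar f$ is orthogonal to the first $\min(j,n)$ eigenvectors of the net graph. By Lemma~\ref{lem:path} and \eqref{eq:net}, $\|f\|^2\lesssim(1+n^2/j^2)\lambda_j\|f\|^2$. Since $j<n_*\lesssim V$, this gives $\lambda_j\gtrsim(j/V)^2$. Hence $T_\eps(M)\lesssim\sqrt\eps\,V$, while $T_\eps(G)=0$.

\paragraph{The case $d=2$.} By the collar lemma \cite[Theorem 4.1.1]{Bus92}, there are at most $3g-3\le V$ short geodesics, where $g$ is the genus, and they have disjoint collars
\[
[-w,w]\times\mathbb R/\mathbb Z,\qquad ds^2+\ell^2\cosh^2s\,d\theta^2,\qquad\sinh w\,\sinh(\ell/2)=1 .
\]
Here $w>3$, and the boundary circles have length between $2$ and $3$. There are at most $V$ pieces, since each has area at least $2\pi$. We will place both $T_\eps(M)$ and $T_\eps(G)$ between $T_\eps(G^+)$ and $T_\eps(H)$ for two networks $G^+$ and $H$, and then show that these two bounds are close.

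\medskip\noindent\emph{Step 1: the network $G^+$.} Let $G^+$ be $G$ with conductances $c^+_\gamma$ given by
\[
\frac1{c_\gamma^+}=\int_{-w}^w\frac{ds}{\ell\cosh s}\in\Big[\frac\pi\ell-2,\ \frac\pi\ell\Big].
\]
Regard a function $F$ on the vertices as a piecewise constant function on $M$. Let $\tilde F$ be the continuous function which equals $F$ outside the collars and is harmonic inside them. Then $Q(\tilde F)=Q_{G^+}(F)$. In a collar, $|\tilde F-F|$ is at most $Ce^{-|s|}$ times the jump of $F$. Integrating against $\ell\cosh s\,ds$ gives $\|\tilde F-F\|^2\lesssim Q_{G^+}(F)$. By min--max,
\[
\lambda_j(G^+)^{-1/2}\le\lambda_j^{-1/2}+C\qquad(j\ge1).
\]
The function $x\mapsto\log(1+\eps x^2)$ is $\sqrt\eps$-Lipschitz, and $\lambda_j^{-1/2}\lesssim1$ for $j\ge n_*$. Therefore
\begin{equation}\label{eq:lower}
T_\eps(G^+)\le T_\eps(M)+C\sqrt\eps\,V .
\end{equation}

\medskip\noindent\emph{Step 2: the network $H$.} Let $K$ be the complement of the open collars. Its points are thick, by \eqref{eq:displacement}. It meets each piece in a connected set, so the components of the net graph correspond to the pieces. For each short $\gamma$, choose points $v_\gamma^\pm\in X$ within distance $r$ of the circles $s=\pm w$. Each point of $X$ is chosen a bounded number of times, because the outer annuli $A_\gamma^\pm=\{w-1<\pm s<w\}$ are disjoint and $A_\gamma^\pm\cap B(v_\gamma^\pm,3r)$ has area $\gtrsim1$.

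The network $H$ has vertex set $X$. Its edges are the net edges, with conductance $1/C_0$, and an edge $v_\gamma^+v_\gamma^-$ for each short $\gamma$, with conductance
\[
c_\gamma^-=(\pi/\ell_\gamma+C_0)^{-1}.
\]
The constant $C_0$ is chosen below. To define the masses, assign each point of $K^r$ to a nearest point of $X$. Assign the rest of each half-collar $\{0<\pm s<w\}$ to $v_\gamma^\pm$. Let $a_v$ be the area assigned to $v$. Then $1\lesssim a_v\lesssim1$, and the masses in each piece add up to its area. We claim that for $C_0$ large enough and all $f\in H^1(M)$,
\begin{equation}\label{eq:compare}
Q_H(\bar f)\le Q(f),\qquad\|f\|\le\|\bar f\|_{\ell^2(a)}+C\sqrt{Q(f)} .
\end{equation}

Let $\mathcal E_\gamma$ be the energy of $f$ in the inner part $\{|s|<w-1\}$ of the collar of $\gamma$, and put $\mathcal E_0=Q(f)-\sum_\gamma\mathcal E_\gamma$. The right-hand side of \eqref{eq:net} is at most $\mathcal E_0$. Let $\phi(s)$ be the mean of $f$ on the circle at height $s$ in the collar of $\gamma$. The annuli $A^\pm_\gamma$ are uniformly bi-Lipschitz to a fixed flat annulus. The Poincar\'e inequalities on $A^\pm_\gamma$ and on $B(v^\pm_\gamma,3r)$ therefore give
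\begin{equation}\label{eq:ends}
|\phi(\pm s)-\bar f(v_\gamma^\pm)|^2\lesssim e_\gamma\quad(w-1\le s\le w),\qquad\sum_\gamma e_\gamma\lesssim\mathcal E_0,
\end{equation}
where $e_\gamma$ is the energy of $f$ in the union of these four sets. Since $\int_{\mathbb R}ds/\cosh s=\pi$, Cauchy--Schwarz gives $|\phi(w-1)-\phi(1-w)|^2\le\pi\mathcal E_\gamma/\ell$. Hence
\[
\big(\bar f(v_\gamma^+)-\bar f(v_\gamma^-)\big)^2\le\Big(\sqrt{\pi\mathcal E_\gamma/\ell}+C\sqrt{e_\gamma}\Big)^2\le\Big(\frac\pi\ell+C_0\Big)\Big(\mathcal E_\gamma+\frac{C^2e_\gamma}{C_0}\Big).
\]
So $Q_H(\bar f)\le\sum_\gamma\mathcal E_\gamma+C'\mathcal E_0/C_0$. Taking $C_0\ge C'$ proves the first inequality in \eqref{eq:compare}.

For the second, note that on a half-collar $\{0<s<w\}$ we have $\int|f-\phi(w)|^2\lesssim\int|\nabla f|^2$. Indeed, $f-\phi(s)$ is controlled by Wirtinger's inequality on circles of length at most $3$. The function $\psi=\phi-\phi(w)$ is controlled by Hardy's inequality $\int_0^w\psi^2e^s\,ds\le4\int_0^w(\psi')^2e^s\,ds$, which follows by integrating by parts. Together with \eqref{eq:net} and \eqref{eq:ends}, this shows that $f$ is within $L^2$-distance $C\sqrt{Q(f)}$ of the function equal to $\bar f(v)$ on the set assigned to $v$. This proves \eqref{eq:compare}.

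Choosing $f$ as in the case $d\ge3$, we deduce that $\lambda_j^{-1/2}\le\lambda_j(H)^{-1/2}+C$ for $j\geq1$, where $\lambda_j(H)=\infty$ for $j\ge n$. Since $n_*\lesssim V$,
\begin{equation}\label{eq:upper}
T_\eps(M)\le T_\eps(H)+C\sqrt\eps\,V .
\end{equation}
Contracting the net edges of $H$ gives the graph $G$ with conductances $c_\gamma^-$. As $c^-_\gamma\le\ell_\gamma/\pi\le c_\gamma^+$, we also have
\begin{equation}\label{eq:sandwich}
T_\eps(G^+)\le T_\eps(G)\le T_\eps(H).
\end{equation}

\medskip\noindent\emph{Step 3: a scale with few geodesics.} Put $A=\log(1/\eps)$, which is large if $\eps_0$ is small. The intervals $(\Lambda/A,\Lambda]$ with $\Lambda=\eta A^{-i}$, $1\le i\le A/(2\log A)$, are disjoint and satisfy $\eps\le\Lambda/A$ and $\Lambda\le1/A$. Choose one of them which contains the lengths of only $b\lesssim V(\log A)/A$ short geodesics.

Call an edge of $H$ weak if it comes from a geodesic of length at most $\Lambda$, and strong otherwise. We apply Lemma~\ref{lem:contract}. Strong edges have conductance $\gtrsim\Lambda$ and the masses are bounded, so Lemma~\ref{lem:path} gives $\alpha_j\gtrsim\Lambda(j/n)^2$. Each vertex meets a bounded number of weak edges and has mass $\gtrsim1$, so $\beta_j\lesssim\Lambda$ for all $j$. Deleting the $b$ edges with lengths in $(\Lambda/A,\Lambda]$ is a perturbation of rank at most $b$, so $\beta_j\lesssim\Lambda/A$ for $j>b$. Using $\log(1+Cx^2)\lesssim x^{1/3}$ for $x\geq1$, we get
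\begin{align*}
T_\eps(H)-T_\eps(\overline H)&\le\sum_{j\le \min(b,n)}\log\Big(1+\frac{Cn^2}{j^2}\Big)+\sum_{j\ge1}\log\Big(1+\frac{Cn^2}{Aj^2}\Big)\\
&\lesssim n^{1/3}b^{2/3}+\frac n{\sqrt A}\lesssim\frac V{\sqrt A}.
\end{align*}
Let $\overline{G}{}^+$ be obtained from $G^+$ by contracting the edges with $\ell_\gamma>\Lambda$. It has the same vertices, masses and edges as $\overline H$, and $c_\gamma^+/c_\gamma^-\le1+C\Lambda$ on these edges. So the eigenvalues of the two networks differ by a factor of at most $1+C\Lambda$, and
\[
T_\eps(\overline H)\le T_\eps(\overline G{}^+)+C\Lambda V\le T_\eps(G^+)+CV/A .
\]
Thus $T_\eps(H)-T_\eps(G^+)\lesssim V/\sqrt A$. The lemma now follows from \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Call $\eta$ \emph{admissible} if $\mu$-almost surely no closed geodesic has length exactly $\eta$. A random countable set contains only countably many points with positive probability, so all but countably many $\eta$ are admissible.

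Let $(M_n,x_n)\to(M,x)$ in $\mathcal H$, where $M$ has no closed geodesic of length $\eta$. We use the standard descriptions of this convergence (see \cite[Chapter E]{BP92} and \cite[Section 3]{ABB17}). There are smooth almost isometric embeddings of larger and larger compact subsets of $M$ into $M_n$. Also, the groups may be chosen so that all roots lift to one point $o\in\HH$ and $\Gamma_n\to\Gamma$ in the Chabauty topology. If no element of $\Gamma$ moves $o$ by exactly $r$, then for large $n$ the elements of $\Gamma$ and of $\Gamma_n$ which move $o$ by at most $r$ are in a bijection $g\leftrightarrow g_n$, with $g_n\to g$.

\paragraph{The function $q_t$.} We claim that for large $n$, $g_n$ is long if and only if $g$ is. If $g$ is parabolic, the translation length of $g_n$ tends to $0$, so $g_n$ is not long. If $g=f^i$, where $f$ has translation length less than $\eta$, then $g_n=f_n^i$ is not long. Finally, suppose that $g$ is long and infinitely many $g_n$ are not. The axes of these $g_n$ converge to that of $g$, and the generators of their stabilizers translate by at most $\eta$. A subsequence of these generators converges to a nontrivial element of $\Gamma$ which preserves the axis of $g$ and translates by at most $\eta$. This is a contradiction, and the claim follows. The uniform tail bound of Lemma~\ref{lem:heat} now shows that $q_t$ is continuous at $(M,x)$. Boundedness is part of that lemma.

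\paragraph{The function $h_\eps$, for $d=2$.} A piece $P$ of finite area has $a_P=2\pi|\chi(P)|$ and at most $3|\chi(P)|$ boundary components, so $c(P)\le a_P$. The row sums of $\Pi_\eps$ are therefore at most $1/(1+\eps)$. So the series defining $h_\eps$ converges uniformly, and $|h_\eps|\le C(\eps)\log(2a_P)/a_P$. In particular $h_\eps$ is bounded.

The event that the root is at distance less than $\delta$ from a closed geodesic of length less than $2\eta$ is open, and it has probability $O(\delta)$ in any compact surface. Hence $\mu$-almost surely $x$ does not lie on a short geodesic, and we assume this.

By the previous paragraph, the short geodesics of $M_n$ at bounded distance from $x_n$ correspond to those of $M$, and their lengths converge. A compact connected subset of a piece of $M$ is therefore mapped into a single piece of $M_n$ for large $n$. So a piece of infinite area corresponds to pieces whose areas tend to infinity. If $x$ lies in such a piece, then $h_\eps(M_n,x_n)\to0=h_\eps(M,x)$.

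A horocycle about a cusp of $M$ is mapped to a curve homotopic to a cusp, or to a geodesic of length $o(1)$ which we call \emph{new}. So if $P$ has finite area, the image of a compact core of $P$ is a core of a piece $P_n$ of $M_n$. By Gauss--Bonnet, $a_{P_n}=a_P$. The boundary geodesics of $P_n$ are those corresponding to the boundary geodesics of $P$, together with at most one new geodesic for each cusp. Distinct pieces of finite area give distinct pieces of $M_n$.

It remains to show that $\Pi_\eps^i(P_n,P_n)\to\Pi^i_\eps(P,P)$ for each $i$, where $P$ is the piece containing $x$ and has finite area. Let $\mathcal A$ be the finite set of pieces of $M$ which can be reached from $P$ in at most $i$ steps through pieces of finite area, and let $\mathcal A_n$ be the corresponding set in $M_n$. The closed paths of length $i$ at $P$ which stay in $\mathcal A$ correspond to closed paths at $P_n$, and their weights converge. Every other closed path of length $i$ at $P_n$ contains a step into $\mathcal A_n$ which either crosses a new geodesic or starts from a piece whose area tends to infinity. To see this, follow the path backwards from its end. There are boundedly many edges along which such a step can be taken, and each such step has weight $o(1)$. Since $\Pi_\eps$ is substochastic, these paths have total weight $o(1)$.
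\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be compact and $0<\eps\le\eps_0$. Write
\[
R-1+e^{-t}=e^{-\eps t}R+(1-e^{-\eps t})(R-1)+(e^{-t}-e^{-\eps t})
\]
and integrate against $dt/t$. The last term gives $\log\eps$. We have $(1-e^{-\eps t})/t\le\eps$ and $\int_0^\infty(1-e^{-\eps t})e^{-\lambda t}\,dt/t=\log(1+\eps/\lambda)$. So by Lemma~\ref{lem:large} the middle term gives $T_\eps(M)+O(\eps V)$. By Lemma~\ref{lem:small} we may replace $T_\eps(M)$ by $T_\eps(G)$.

Let $\LL$ be the Laplacian of $G$, and put $D_\eps(M)=\log\big(\det(\LL+\eps)\prod_Pa_P\big)$. By the matrix-tree theorem, the product of the nonzero eigenvalues of $\LL$ is $\tau_\eta(M)V/\prod_Pa_P$. Hence
\begin{equation}\label{eq:kirchhoff}
T_\eps(G)=D_\eps(M)-\log\tau_\eta(M)-\log(\eps V).
\end{equation}
Substituting into \eqref{eq:start}, we obtain the following estimate, valid for every compact $M$:
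\begin{multline}\label{eq:master}
\log\det\Delta_M+\sum_{\gamma\text{ short}}z(\gamma)-\log\tau_\eta(M)\\
=E_\HH V-\int_0^\infty e^{-\eps t}R(t)\frac{dt}t-D_\eps(M)+\log V+O\Big(\frac V{\sqrt{\log(1/\eps)}}\Big).
\end{multline}
For $d\ge3$ we have $D_\eps(M)=\log(\eps V)$. For $d=2$,
\[
D_\eps(M)=\sum_P\log\big(c(P)+\eps a_P\big)+\log\det(I-\Pi_\eps)=\int_Mh_\eps(M,x)\,dx .
\]

Now let $\eta$ be admissible, take $M=M_k$, and keep $\eps$ fixed. By Lemma~\ref{lem:cont} and weak convergence, $D_\eps(M_k)/\vol(M_k)\to\EE_\mu[h_\eps]$, and $R(t)/\vol(M_k)\to\EE_\mu[q_t]$ for every $t$. The bound $R(t)\lesssim Ve^{-c/t}$ allows dominated convergence in the integral over $t$. So the quantity
\[
\Phi(\eps)=\int_0^\infty e^{-\eps t}\,\EE_\mu[q_t]\frac{dt}t+\EE_\mu[h_\eps]
\]
is finite. If $y_k$ denotes the left-hand side of \eqref{eq:master} divided by $\vol(M_k)$, then
\[
\limsup_{k\to\infty}\big|y_k-E_\HH+\Phi(\eps)\big|\lesssim\frac1{\sqrt{\log(1/\eps)}} .
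\]
Since $y_k$ does not depend on $\eps$, it is a Cauchy sequence. Its limit is $E_\HH-\lim_{\eps\downarrow0}\Phi(\eps)$, and in particular this last limit exists and is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:defect}]
In this proof $\eta$ runs over admissible values, and constants depend only on $d$. Put $\omega(\eta)=\eta\log(\pi/\eta)<1/2$. For $d=2$ we have $z(\gamma)\ge2/(e^{\ell}-1)\ge1/\ell$. If there are $b$ short geodesics, then $\prod_\gamma(\ell_\gamma/\pi)\le\tau_\eta\le2^b$. Hence
\begin{equation}\label{eq:tau}
b\le\eta VZ_\eta(M),\qquad|\log\tau_\eta(M)|\le\sum_{\gamma\text{ short}}\log\frac\pi{\ell_\gamma}\le\omega(\eta)VZ_\eta(M).
\end{equation}
For $d\ge3$ we have $\log\tau_\eta=0$. In every dimension, Theorem~\ref{thm:main} therefore gives
\begin{equation}\label{eq:defect}
\Big|\frac{\log\det\Delta_{M_k}}{\vol(M_k)}-F_{\mu,\eta}+Z_\eta(M_k)\Big|\le\omega(\eta)Z_\eta(M_k)+o(1).
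\end{equation}
If $Z_\eta(M_k)\to\infty$ for every $\eta$, both identities read $-\infty=-\infty$. Otherwise there are $\eta_1>0$ and $B<\infty$ such that $Z_{\eta_1}(M_k)\le B$ along a subsequence. We show that in this case $F_{\mu,\eta}\to E_\mu$ as $\eta\to0$. The corollary then follows from \eqref{eq:defect} by letting first $k\to\infty$ and then $\eta\to0$.

For $\delta\le\eta_d$, let $u_\delta(M,x)$ be the sum of $p_1(\dist(\tilde x,g\tilde x))$ over all $g\ne1$ of translation length less than $\delta$, parabolic elements included. This function is lower semicontinuous on $\mathcal H$. For compact $M$, its integral is the sum of the terms of \eqref{eq:theta} with $t=1$ and $n\ell<\delta$. Each such term is at most $C\delta$ times the corresponding term of $z(\gamma)$, so
\begin{equation}\label{eq:parabolic}
\frac1V\int_Mu_\delta\le C\delta\,Z_\delta(M).
\end{equation}
Passing to the limit along the subsequence gives $\EE_\mu[u_\delta]\le C\delta B$ for $\delta\le\eta_1$. Thus $\mu$-almost surely there are no parabolic elements. It follows that $q_t(M,x)$ increases to $p_t^M(x,x)-p_t(0)$ as $\eta\downarrow0$. By monotone convergence,
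\[
E_\HH-\int_0^\infty\EE_\mu[q_t]\frac{dt}t\longrightarrow E_\mu\qquad(\eta\to0).
\]
This finishes the case $d\ge3$.

For $d=2$ there are at most $b+1$ pieces. By \eqref{eq:kirchhoff} and $T_\eps(G)\ge0$ for the lower bound, and by the definition of $h_\eps$ for the upper bound,
\[
\log\tau_\eta(M)+\log(\eps V)\le\int_Mh_\eps\le\sum_P\log(2a_P)\le\sum_P\sqrt{2a_P}\le\sqrt{2(b+1)V}.
\]
Using \eqref{eq:tau} along the subsequence, we get $-\omega(\eta)B\le\EE_\mu[h_\eps]\le\sqrt{2\eta B}$ for all $\eps$ and all $\eta\le\eta_1$. Hence $F_{\mu,\eta}\to E_\mu$ here as well. Finally, \eqref{eq:z2} shows that $Z_\eta=(\frac{\pi^2}3+o(1))L_\eta$ as $\eta\to0$, uniformly in the surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Let $S$ have $b\le V$ short geodesics. The graph $G$ has at most $2^b$ spanning trees, so \eqref{eq:z2} gives
\[
\sum_{\gamma\text{ short}}z(\gamma)-\log\tau_\eta(S)=\Xi_\eta(S)+O(b).
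\]
For the first part, apply \eqref{eq:master} with $\eps=\eps_0$. The integral there is $O(V)$ by Lemma~\ref{lem:large}, and $D_{\eps_0}(S)=O(V)$ because $h_{\eps_0}$ is bounded.

For the second part, $\vol(S_k)\to\infty$, every $\eta$ is admissible, and $q_t=h_\eps=0$ almost surely. So $F_{\mu,\eta}=E_\HH$. The collars are disjoint, each has area at least $1$, and the injectivity radius in them is at most $3/2$. Local convergence to $\HH$ therefore forces $b=o(V)$, and Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{thebibliography}{WLQ+26}

\bibitem[ABB+17]{ABB17} M.~Abert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault and I.~Samet, On the growth of $L^2$-invariants for sequences of lattices in Lie groups, \emph{Ann. of Math.} 185 (2017).

\bibitem[BP92]{BP92} R.~Benedetti and C.~Petronio, \emph{Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem[Bur90]{Bur90} M.~Burger, Small eigenvalues of Riemann surfaces and graphs, \emph{Math. Z.} 205 (1990).

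\bibitem[Bus92]{Bus92} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[DJ98]{DJ98} J.~Dodziuk and J.~Jorgenson, Spectral asymptotics on degenerating hyperbolic 3-manifolds, \emph{Mem. Amer. Math. Soc.} 135 (1998).

\bibitem[DM88]{DM88} E.~B.~Davies and N.~Mandouvalos, Heat kernel bounds on hyperbolic space and Kleinian groups, \emph{Proc. London Math. Soc.} 57 (1988).

\bibitem[Fie71]{Fie71} M.~Fiedler, Bounds for the determinant of the sum of Hermitian matrices, \emph{Proc. Amer. Math. Soc.} 30 (1971).

\bibitem[Gan77]{Gan77} R.~Gangolli, Zeta functions of Selberg's type for compact space forms of symmetric spaces of rank one, \emph{Illinois J. Math.} 21 (1977).

\bibitem[GLN24]{GLN24} R.~Gross, G.~Lachman and A.~Nachmias, A sharp lower bound on the small eigenvalues of surfaces, arXiv:2407.21780.

\bibitem[GLN26]{GLN26} R.~Gross, G.~Lachman and A.~Nachmias, Determinants of Laplacians on converging hyperbolic surfaces, arXiv:2601.00338.

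\bibitem[Ham18]{Ham18} U.~Hamenst\"adt, Small eigenvalues and thick-thin decomposition in negative curvature, arXiv:1810.05242.

\bibitem[Hej90]{Hej90} D.~Hejhal, Regular $b$-groups, degenerating Riemann surfaces, and spectral theory, \emph{Mem. Amer. Math. Soc.} 88 (1990).

\bibitem[HW25]{HW25} Y.~He and Y.~Wu, Averages of determinants of Laplacians over moduli spaces for large genus, 2025.

\bibitem[JL97]{JL97} J.~Jorgenson and R.~Lundelius, A regularized heat trace for hyperbolic Riemann surfaces of finite volume, \emph{Comment. Math. Helv.} 72 (1997).

\bibitem[JSS26]{JSS26} J.~Jorgenson, L.~Smajlovi\'c and P.~Spilioti, Asymptotics of the spectral determinant of the weighted Laplacian for a sequence of compact Riemann surfaces of infinitely growing volume, arXiv:2607.26779.

\bibitem[Kan86]{Kan86} M.~Kanai, Rough isometries and the parabolicity of Riemannian manifolds, \emph{J. Math. Soc. Japan} 38 (1986).

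\bibitem[Lyo05]{Lyo05} R.~Lyons, Asymptotic enumeration of spanning trees, \emph{Combin. Probab. Comput.} 14 (2005).

\bibitem[Nau23]{Nau23} F.~Naud, Determinants of Laplacians on random hyperbolic surfaces, arXiv:2301.09965.

\bibitem[Wen22]{Wen22} R.~Wentworth, A Meyer-Vietoris formula for the determinant of the Dirichlet-to-Neumann operator on Riemann surfaces, arXiv:2209.11863.

\bibitem[WLQ+26]{WLQ26} Q.~Wang, Z.~Li, B.~Qiu, S.~Wang, Y.~Zhong, K.~Chen and R.~Xia, Uniform large-genus asymptotics of Weil-Petersson volumes, arXiv:2610.35492.

\bibitem[Wol87]{Wol87} S.~Wolpert, Asymptotics of the spectrum and the Selberg zeta function on the space of Riemann surfaces, \emph{Comm. Math. Phys.} 112 (1987), 283--315.

\end{thebibliography}
\end{document}
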